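\documentclass[twoside,centertags]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\id}[1]{\mathrm{id}_{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tu}{\tilde{\mathbf{1}}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\st}{\stackrel}
\newcommand{\To}{\longrightarrow}
\newcommand{\Set}{\operatorname{Set}}
\newcommand{\sSet}{\operatorname{sSet}}
\newcommand{\Sup}{\operatorname{Sup}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{On the unit of an arbitrary monoidal model category}
\author{Claude}
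\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cofibrations of any monoidal model category can be enlarged so as to make the tensor unit cofibrant, without changing the weak equivalences. Muro obtained this under smallness hypotheses and his very strong unit axiom. We show that the former are unnecessary and that the latter always holds. We also answer his question about a model structure whose cofibrations are the pseudo-cofibrations: it exists in the combinatorial case, but not always in the cofibrantly generated case.
\end{abstract}

\maketitle

Let $\C M$ be a model category equipped with a monoidal structure $(\otimes,\unit)$. We always assume that $\otimes$ preserves colimits in each variable. This happens when $\C M$ is \emph{closed}, i.e.~when all the functors $X\otimes-$ and $-\otimes X$ have right adjoints. As in Hovey's book \cite[Definition 4.2.6]{hmc}, where closedness is also required, we call $\C M$ a \emph{monoidal model category} if it satisfies:
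\begin{itemize}
\item \emph{Push-out product axiom}: For all cofibrations $f\colon X\to Y$ and $g\colon U\to V$, the map $f\odot g\colon X\otimes V\cup_{X\otimes U}Y\otimes U\to Y\otimes V$ is a cofibration, which is trivial as soon as one of $f$, $g$ is.
\item \emph{Unit axiom}: For some weak equivalence $q\colon\tu\to\unit$ with $\tu$ cofibrant, the maps $q\otimes X$ and $X\otimes q$ are weak equivalences whenever $X$ is cofibrant.
\end{itemize}
The unit axiom does not depend on the choice of the cofibrant resolution $q$ \cite[Lemma 7]{muro}. Our model categories are locally small, complete and cocomplete, and their factorizations need not be functorial. We omit associativity and unit isomorphisms from the notation, and we write $\varnothing$ for the initial object and $X^{(S)}$ for a coproduct of copies of $X$ indexed by a set $S$.

Many theorems on monoidal model categories ask for $\unit$ to be cofibrant, see for instance \cite{htec}. This amounts to saying that every trivial fibration $f$ is \emph{surjective}, in the sense that the map of sets $\C M(\unit,f)$ is. Muro \cite[Theorems 1 and 3]{muro} showed that one can force this property, keeping the weak equivalences, under two hypotheses. The first is that $\C M$ be combinatorial, or cofibrantly generated and subject to further smallness conditions. The second is the \emph{very strong unit axiom}: for some cofibrant resolution $q$, the maps $q\otimes X$ and $X\otimes q$ are weak equivalences for \emph{all} objects $X$. Later work has kept this axiom. It is a hypothesis in Guillou--May \cite[Theorem 4.37]{gm}, and it is part of the definition of a monoidal model category for Bay{\i}nd{\i}r--Chorny \cite{bc} and for Arakawa \cite{arakawa}, who proves an enriched variant of Muro's theorem in the combinatorial setting \cite[Proposition D.1]{arakawa}. Both Muro and Arakawa remark that they know of no example where the axiom fails.

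Here we remove both hypotheses.

\begin{thm}\label{main}
Let $\C M$ be any monoidal model category. The weak equivalences and the surjective trivial fibrations of $\C M$ are the weak equivalences and the trivial fibrations of a monoidal model structure $\tilde{\C M}$, in which $\unit$ is cofibrant. Each of the following properties passes from $\C M$ to $\tilde{\C M}$: being left proper, being right proper, being combinatorial, having functorial factorizations and, in the symmetric case, the monoid axiom of \cite[Definition 3.3]{ammmc}.
\end{thm}

The first step is that Muro's axiom is a consequence of Hovey's.

\begin{thm}\label{vsua}
Let $\C M$ be a monoidal model category and let $q\colon\tu\to\unit$ be a trivial fibration with cofibrant source. Then $q\otimes X$ and $X\otimes q$ are weak equivalences for every object $X$. In particular, every monoidal model category satisfies the very strong unit axiom.
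\end{thm}

The unit axiom itself cannot be removed.

\begin{cor}
Suppose only that $\C M$ satisfies the push-out product axiom. The following are equivalent:
\begin{enumerate}
\item $\C M$ satisfies the unit axiom.
\item $\C M$ satisfies the very strong unit axiom.
\item There is a model structure with the weak equivalences of $\C M$ which satisfies the push-out product axiom and whose cofibrations include $\varnothing\to\unit$ and those of $\C M$.
\end{enumerate}
\end{cor}

\begin{proof}
The two theorems give $(1)\Rightarrow(3)$ and $(1)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear. Assume (3) and let $X$ be cofibrant in $\C M$. In the new model structure, $q$ is a weak equivalence between cofibrant objects, and $X\otimes-$ and $-\otimes X$ preserve trivial cofibrations. Hence (1) follows from Ken Brown's lemma \cite[Lemma 1.1.12]{hmc}.
\end{proof}

\begin{exm}
Theorem \ref{vsua} is false for arbitrary cofibrant resolutions. Let $\sSet$ be the usual model category of simplicial sets and give $\C M=\sSet\times\sSet^{\op}$ the product model structure. This category is closed symmetric monoidal, as the simplest instance of Chu's construction \cite{barr}, with unit $(*,*)$ and
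\begin{align*}
(A,X)\otimes(B,Y)&=(A\times B,\;Y^A\times X^B),\\
\operatorname{Hom}((B,Y),(D,Z))&=(D^B\times Y^Z,\;B\times Z).
\end{align*}
A cofibration is a pair $(f,u)$ formed by a monomorphism and a Kan fibration. The first component of $(f,u)\odot(g,v)$ is $f\odot g$, and the second is the product of the pull-back powers of $v$ by $f$ and of $u$ by $g$. Thus $\C M$ is a monoidal model category, with cofibrant unit.

Let $K$ be the $1$-dimensional simplicial set $0\to1\to2\to\cdots$. It is weakly contractible, so $q\colon(K,*)\to(*,*)$ is a cofibrant resolution. The second component of $q\otimes(\varnothing,K)$ is the inclusion of the constant maps $K\to K^K$. If two maps $a,b\colon K\to K$ are joined by an edge of $K^K$ then $|a(n)-b(n)|\leq1$ for all vertices $n$. Hence the component of the identity contains no constant map, and $q\otimes(\varnothing,K)$ is not a weak equivalence.
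\end{exm}

We will prove Theorem \ref{main} together with a description of all the classes of maps in $\tilde{\C M}$. Fix a cofibrant resolution $q\colon\tu\to\unit$ for which the very strong unit axiom holds, e.g.~a trivial fibration. Following Muro, factor $(q,\id{\unit})$ in $\C M$ as a cofibration and a weak equivalence,
$$\xymatrix@C=35pt{\tu\amalg\unit\ar[r]^-{(j_1,j_2)}&C\ar[r]^-p_-\sim&\unit.}$$
Both $j_1\colon\tu\to C$ and $j_2\colon\unit\to C$ are weak equivalences, and $j_2$ is a cofibration in $\C M$.

\begin{thm}\label{explicit}
The model structure $\tilde{\C M}$ has the following description.
\begin{enumerate}
\item The cofibrations are the retracts of composites $X\to X\amalg\unit^{(S)}\into Z$ of a coproduct inclusion and a cofibration of $\C M$.
\item The fibrations are the fibrations of $\C M$ with the right lifting property with respect to $j_1$.
\item The trivial cofibrations are the retracts of composites $u_3u_2u_1$, where $u_1$ and $u_3$ are trivial cofibrations of $\C M$ and $u_2$ is a push-out of a coproduct of copies of $j_1$.
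\end{enumerate}
\end{thm}

\begin{rem}\label{generators}
By (1), $\tilde{\C M}$ has the fewest cofibrations among the model structures in which $\varnothing\to\unit$ and the cofibrations of $\C M$ are cofibrations. If $\C M$ has generating sets $I$ and $J$ of cofibrations and trivial cofibrations, then the trivial fibrations and the fibrations of $\tilde{\C M}$ are detected by Muro's sets $I\cup\{\varnothing\to\unit\}$ and $J\cup\{j_1\}$. His smallness conditions therefore imply that $\tilde{\C M}$ is cofibrantly generated, and we recover \cite[Theorem 3]{muro}. The reason why they are not needed for the existence of $\tilde{\C M}$ is visible in (3): copies of $j_1$ only have to be attached once.
\end{rem}

The next two examples show that neither cofibrant generation nor the non-symmetric monoid axiom can be added to the list in Theorem \ref{main}.

\begin{exm}\label{sup}
Let $\Sup$ be the category of complete lattices and maps preserving all suprema \cite[Chapter I]{jt}. It is complete, cocomplete and closed symmetric monoidal. The one-element lattice $0$ is a zero object, the two-element lattice $2$ is the tensor unit, and $2^{(S)}$ is the power set $\mathcal P(S)$. Let $\C M$ be the category of arrows $X=(X_0\to X_1)$ in $\Sup$ with the componentwise tensor product, so $\unit=\id{2}$. Put $U=(0\to2)$ and let $g\colon U\to\unit$ be the map with $g_1=\id{2}$. We have $\C M(U,X)=X_1$, and relative $\{g\}$-cell complexes do not change this component, so $U$ is small relative to them. Hence $\C M$ has a cofibrantly generated model structure with $I=J=\{g\}$ in which all maps are weak equivalences. It is monoidal because $g\odot g\cong g$.

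Suppose that $\tilde{\C M}$ is cofibrantly generated, and let $A\to B$ be a generating cofibration. Then $A$ is small relative to the cofibrations of $\tilde{\C M}$ \cite[Proposition 2.1.18]{hmc}, in particular relative to the inclusions $\unit^{(\alpha)}\to\unit^{(\beta)}$ for ordinals $\alpha<\beta$. Now $\C M(A,\unit^{(\alpha)})=\Sup(A_1,\mathcal P(\alpha))$. If $A_1\neq0$ then, for every limit ordinal $\lambda$, the morphism $A_1\to\mathcal P(\lambda)$ which sends all elements but the least one to $\lambda$ factors through no $\mathcal P(\alpha)$ with $\alpha<\lambda$. Thus $A_1=0$. The only map $A\to U$ is then zero, and it extends to $B$. It follows that $U\to0$ is a trivial fibration in $\tilde{\C M}$, so the cofibration $g$ has a retraction. This is absurd, since the only map $\unit\to U$ is zero. Therefore $\tilde{\C M}$ is not cofibrantly generated.
\end{exm}

\begin{exm}
Let $k$ be a field, $R=k[x]$, and let $\C M$ be the category of chain complexes of $R\otimes_kR$-modules, regarded as $R$-bimodules, with the projective model structure and the tensor product $\otimes_R$. The generating (trivial) cofibrations are of the form $R\otimes_ki\otimes_kR$, so the push-out product axiom follows from that of complexes of vector spaces. The unit axiom holds because $q$ is a homotopy equivalence of complexes of left modules, and also of right modules. Trivial cofibrations are split monomorphisms with contractible cokernel. Maps with this property are stable under push-out products with split monomorphisms, so $\C M$ satisfies the non-symmetric monoid axiom of \cite[\S9]{htnso}.

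That axiom implies that $\Phi=k\otimes_R-\otimes_Rk$ takes trivial cofibrations to weak equivalences. In particular $\Phi(j_2)$, and hence $\Phi(p)$, is a quasi-isomorphism. But $\Phi(q)=\Phi(p)\Phi(j_1)$ is not, since the homology of $\Phi(\tu)$ is $\operatorname{Tor}^R_*(k,k)$ while $\Phi(\unit)=k$. As $j_1$ is a trivial cofibration in $\tilde{\C M}$, the axiom fails in $\tilde{\C M}$.
\end{exm}

One may try to add more cofibrations. Recall from \cite{muro} that $f$ is a \emph{pseudo-cofibration} if both $f\odot-$ and $-\odot f$ preserve cofibrations and trivial cofibrations, and that $X$ is \emph{pseudo-cofibrant} if $\varnothing\to X$ is a pseudo-cofibration. The latter notion goes back to Lewis--Mandell \cite{mmmc}. Muro asked whether the pseudo-cofibrations and the weak equivalences of $\C M$ always define a model structure \cite[after Corollary 16]{muro}. We show that the only possible obstruction is the lack of one factorization. By a \emph{weak factorization system} we mean a pair of classes $(\mathcal L,\mathcal R)$ which determine each other by the left and right lifting properties, and such that every map factors as $rl$ with $l\in\mathcal L$ and $r\in\mathcal R$.

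\begin{thm}\label{between}
Let $\C M$ be a closed monoidal model category and let $\mathcal L$ be a class of pseudo-cofibrations containing all cofibrations. There is a model structure with cofibrations $\mathcal L$ and the weak equivalences of $\C M$ if and only if $\mathcal L$ is the left class of a weak factorization system. This model structure is monoidal if and only if $\mathcal L$ is closed under push-out products. It inherits from $\C M$ left properness, right properness and, in the symmetric case, the monoid axiom.
\end{thm}

This leads to the answer to Muro's question. It is affirmative under the hypotheses of his Theorem 1 and negative under those of his Theorem 3.

\begin{thm}\label{answer}\leavevmode
\begin{enumerate}
\item Every combinatorial monoidal model category $\C M$ has a combinatorial monoidal model structure $\hat{\C M}$ with the same weak equivalences whose cofibrations are the pseudo-cofibrations of $\C M$.
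\item There is a proper, cofibrantly generated, closed symmetric monoidal model category, satisfying the monoid axiom and all the hypotheses of \cite[Theorem 3]{muro}, whose pseudo-cofibrations are not the cofibrations of any model structure.
\end{enumerate}
\end{thm}

\begin{exm}
If $\C M$ is the category of symmetric spectra of simplicial sets with the positive stable model structure, then $\hat{\C M}$ is the ordinary stable model structure. Ordinary stable cofibrations are pseudo-cofibrations by \cite[Proposition 15]{muro}. For the converse, let $\iota\colon\bar S\to S$ be the inclusion of the positive levels of the sphere spectrum. By \cite[Proposition 5.2.2]{se}, $f$ is an ordinary stable cofibration if and only if each $(f\odot\iota)_n$ is a monomorphism and $\Sigma_n$ acts freely away from its image. If $f$ is a pseudo-cofibration then $F_1S^0\wedge f$ satisfies this criterion, since $F_1S^0$ is cofibrant in $\C M$. So does $f$, because
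$$((F_1S^0\wedge f)\odot\iota)_{n+1}=(\Sigma_{n+1})_+\wedge_{\Sigma_n}(f\odot\iota)_n.$$
\end{exm}

We turn to the proofs, beginning with Theorem \ref{vsua}. The idea is that the two maps $\tu\otimes\tu\to\tu$ induced by $q$ are joined by a homotopy which remains usable after tensoring with any object.

\begin{proof}[Proof of Theorem \ref{vsua}]
Choose a cylinder
$$\xymatrix@C=35pt{\tu\amalg\tu\ar[r]^-{(e_0,e_1)}&D\ar[r]^-\sigma_-\sim&\tu,}$$
with $(e_0,e_1)$ a cofibration. Then $e_0$ and $e_1$ are trivial cofibrations. In the commutative square
$$\xymatrix@C=70pt{
(\tu\otimes\tu)\amalg(\tu\otimes\tu)\ar[r]^-{(q\otimes\tu,\;\tu\otimes q)}\ar[d]_{(e_0,e_1)\otimes\tu}&\tu\ar[d]^q\\
D\otimes\tu\ar[r]_-{(q\sigma)\otimes q}\ar@{-->}[ru]_h&\unit
}$$
the left arrow is a cofibration and $q$ is a trivial fibration, so there is a lifting $h$.

Let $X$ be any object. Take a cofibrant resolution $z\colon Z\st{\sim}\to\tu\otimes X$ and put
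$$u=(q\otimes X)z\colon Z\To X,\qquad H=(h\otimes X)(D\otimes z)\colon D\otimes Z\To\tu\otimes X.$$
We have
\begin{align*}
H(e_0\otimes Z)&=(q\otimes\tu\otimes X)(\tu\otimes z)=z(q\otimes Z),\\
H(e_1\otimes Z)&=(\tu\otimes q\otimes X)(\tu\otimes z)=\tu\otimes u.
\end{align*}
Since $Z$ is cofibrant, $e_0\otimes Z$ and $e_1\otimes Z$ are trivial cofibrations, and $q\otimes Z$ is a weak equivalence by the unit axiom. The first equation shows that $H$ is a weak equivalence, and then the second one shows that $\tu\otimes u$ is a weak equivalence.

Factor $u$ as a cofibration $v\colon Z\into\tilde X$ followed by a weak equivalence $r\colon\tilde X\to X$, and consider
$$\xymatrix@C=35pt{\tu\otimes Z\ar[r]^-{\tu\otimes v}&\tu\otimes\tilde X\ar[r]^-{\tu\otimes r}&\tu\otimes X\ar[r]^-{q\otimes X}&X.}$$
The composite of the first two arrows is $\tu\otimes u$. The composite of the last two is $r(q\otimes\tilde X)$, which is also a weak equivalence since $\tilde X$ is cofibrant. In the homotopy category, the middle arrow has thus a left and a right inverse, so all three arrows are invertible there. Hence they are weak equivalences \cite[Theorem 1.2.10]{hmc}. The claim for $X\otimes q$ follows by reversing the tensor product.
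\end{proof}

By naturality of $q\otimes X$ and $X\otimes q$, the functors $\tu\otimes-$ and $-\otimes\tu$ preserve and reflect weak equivalences, compare \cite[Lemma 8]{muro}. Muro's method of testing maps by tensoring with $\tu$ is therefore available in every monoidal model category. The next two lemmas collect what we need from it.

\begin{lem}\label{pseudo}
Let $\C M$ be a monoidal model category.
\begin{enumerate}
\item The class of pseudo-cofibrations contains $\varnothing\to\unit$ and the cofibrations. It is closed under retracts, coproducts, push-outs, composition and push-out products.
\item A pseudo-cofibration $f$ is a weak equivalence if and only if $\tu\otimes f$ is a trivial cofibration, if and only if $f\otimes\tu$ is. In this case, any push-out of a coproduct of copies of $f$ is a weak equivalence.
\item If $f$ and $f'$ are pseudo-cofibrations and one of them is a weak equivalence, then so is $f\odot f'$.
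\end{enumerate}
\end{lem}

\begin{proof}
Since $\otimes$ preserves colimits in each variable, $\odot$ is associative with unit $\varnothing\to\unit$. Moreover, $-\odot g$ preserves retracts and coproducts, it takes a push-out of $f$ to a push-out of $f\odot g$, and $(f'f)\odot g$ is a push-out of $f\odot g$ followed by $f'\odot g$. The same goes for $g\odot-$. These standard facts give (1).

The maps $\tu\otimes f=(\varnothing\to\tu)\odot f$ and $f\otimes\tu$ are cofibrations, and each is a weak equivalence if and only if $f$ is. This implies (2), as $\tu\otimes-$ preserves colimits.

If $f$ is a weak equivalence in (3), then $\tu\otimes(f\odot f')=(\tu\otimes f)\odot f'$ is a trivial cofibration by (2), so $f\odot f'$ is a weak equivalence. If $f'$ is a weak equivalence, use $-\otimes\tu$ instead.
\end{proof}

\begin{lem}\label{inherit}
Let $\C M'$ be a model structure on a monoidal model category $\C M$, with the same weak equivalences, whose cofibrations are pseudo-cofibrations of $\C M$ and include the cofibrations of $\C M$. Then $\C M'$ is monoidal if and only if its cofibrations are closed under push-out products. It inherits from $\C M$ left properness, right properness and, in the symmetric case, the monoid axiom.
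\end{lem}

\begin{proof}
The map $q$ is also a cofibrant resolution in $\C M'$, so the unit axiom in $\C M'$ follows from the very strong unit axiom in $\C M$. The first claim is now a consequence of Lemma \ref{pseudo} (3).

Fibrations of $\C M'$ are fibrations of $\C M$, which settles right properness. Let $w'$ be a push-out of a weak equivalence $w$ along a cofibration $f$ of $\C M'$. Then $\tu\otimes w'$ is a push-out of the weak equivalence $\tu\otimes w$ along $\tu\otimes f$, a cofibration of $\C M$. If $\C M$ is left proper, $\tu\otimes w'$ is a weak equivalence, and hence so is $w'$.

Finally, let $w$ be a transfinite composition of push-outs of maps $f\otimes X$, with $f$ a trivial cofibration of $\C M'$ and $X$ any object. Then $\tu\otimes w$ is built in the same way from the maps $(\tu\otimes f)\otimes X$. By Lemma \ref{pseudo} (2), the monoid axiom in $\C M$ implies that $\tu\otimes w$ is a weak equivalence, and hence so is $w$.
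\end{proof}

We can now construct $\tilde{\C M}$. The identification of the trivial fibrations below is taken from the proof of \cite[Theorem 3]{muro}. The factorizations are obtained without the small object argument.

\begin{proof}[Proof of Theorems \ref{main} and \ref{explicit}]
Call a map a \emph{new cofibration} if it has the left lifting property with respect to the surjective trivial fibrations, and a \emph{new fibration} if it is as in Theorem \ref{explicit} (2). Unqualified terms refer to $\C M$. Both new classes are closed under retracts.

The maps in Theorem \ref{explicit} (1) are clearly new cofibrations. Given $f\colon X\to Y$, let $S=\C M(\unit,Y)$ and factor the obvious map $X\amalg\unit^{(S)}\to Y$ in $\C M$, obtaining
$$X\To X\amalg\unit^{(S)}\into Z\st{\sim}\onto Y.$$
The trivial fibration is surjective by construction. This is the first factorization. By the retract argument, the new cofibrations are exactly the maps in Theorem \ref{explicit} (1). They are pseudo-cofibrations by Lemma \ref{pseudo} (1), and $j_1$ is one of them. By Lemma \ref{pseudo} (2), the maps in Theorem \ref{explicit} (3) are new cofibrations and weak equivalences. They have the left lifting property with respect to new fibrations, by definition of the latter.

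A surjective trivial fibration is a new fibration, since $j_1$ is a new cofibration. Conversely, let $f\colon X\to Y$ be a new fibration and a weak equivalence, hence a trivial fibration, and let $y\colon\unit\to Y$. As $\tu$ is cofibrant, there is $a\colon\tu\to X$ with $fa=yq=ypj_1$. The lifting property against $j_1$ yields $l\colon C\to X$ with $fl=yp$, and then $flj_2=y$. Thus the new fibrations which are weak equivalences are the surjective trivial fibrations.

We come to the second factorization of a map $f\colon X\to Y$. First factor $f=f_1u_1$, with $u_1\colon X\to X_1$ a trivial cofibration and $f_1$ a fibration. Let $S$ be the set of pairs $(a'\colon\tu\to X_1,\;b\colon C\to Y)$ with $f_1a'=bj_1$, and form the push-out
$$\xymatrix{
\tu^{(S)}\ar[r]\ar[d]_{j_1^{(S)}}&X_1\ar[d]^{u_2}\\
C^{(S)}\ar[r]&X_2.
}$$
Factor the induced map $X_2\to Y$ as a trivial cofibration $u_3\colon X_2\to X_3$ followed by a fibration $f_3\colon X_3\to Y$. We claim that $f_3$ is already a new fibration.

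Let $a\colon\tu\to X_3$ and $b\colon C\to Y$ satisfy $f_3a=bj_1$. We work in the model category $\C M/Y$, where $C$, $\tu$ and $\unit$ lie over $Y$ via $b$, $bj_1$ and $bj_2$. There, $w=u_3u_2\colon X_1\to X_3$ is a weak equivalence between fibrant objects and $\tu$ is cofibrant. Hence $a$ is homotopic over $Y$ to $wa'$ for some map $a'\colon\tu\to X_1$ over $Y$. The pair $(a',b)$ belongs to $S$, so the corresponding copy of $C$ gives a map $l'\colon C\to X_3$ over $Y$ with $l'j_1=wa'$. It remains to deform $l'$. Choose a path object in $\C M/Y$,
$$\xymatrix@C=35pt{X_3\ar[r]^-s_-\sim&P\ar@{->>}[r]^-{(d_0,d_1)}&X_3\times_YX_3,}$$
and a homotopy $h\colon\tu\to P$ with $d_0h=wa'$ and $d_1h=a$. Since $X_3$ is fibrant over $Y$, $d_0$ is a trivial fibration. Although $j_1$ need not be a cofibration, $(j_1,j_2)$ is, so the commutative square
$$\xymatrix@C=55pt{
\tu\amalg\unit\ar[r]^-{(h,\;sl'j_2)}\ar[d]_{(j_1,j_2)}&P\ar[d]^{d_0}\\
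C\ar[r]_-{l'}\ar@{-->}[ru]_m&X_3
}$$
has a lifting $m$. The map $l=d_1m$ satisfies $lj_1=d_1h=a$ and $f_3l=f_3d_0m=f_3l'=b$. This proves the claim.

Suppose that $f$ is a new cofibration and a weak equivalence. In the factorization $f=f_3(u_3u_2u_1)$, the new fibration $f_3$ is then a weak equivalence, hence a surjective trivial fibration. Thus $f$ is a retract of $u_3u_2u_1$. This gives the remaining lifting axiom, so $\tilde{\C M}$ is a model category as described in Theorem \ref{explicit}.

The cofibrations of $\tilde{\C M}$ are the closure of the class formed by $\varnothing\to\unit$ and the cofibrations of $\C M$ under coproducts, push-outs, composition and retracts. The latter class is closed under $\odot$. Applying the facts recalled in the proof of Lemma \ref{pseudo} to one variable at a time, we see that the cofibrations of $\tilde{\C M}$ are also closed under $\odot$. Lemma \ref{inherit} now shows that $\tilde{\C M}$ is monoidal and proves the claims on properness and the monoid axiom. Our two factorizations are functorial if those of $\C M$ are. If $\C M$ is combinatorial then all objects are small, so the two sets in Remark \ref{generators} generate $\tilde{\C M}$.
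\end{proof}

The universal property of $\tilde{\C M}$ also holds in full generality, by the argument of \cite[Proposition 13]{muro}.

\begin{prop}
Let $\C M$ be a monoidal model category and let $F\colon\C M\to\C N$ be a left Quillen functor to any model category. Then $F\colon\tilde{\C M}\to\C N$ is left Quillen if and only if $F(\unit)$ is cofibrant and $F(q)$ is a weak equivalence.
\end{prop}

\begin{proof}
The conditions are necessary because $q$ is a weak equivalence between cofibrant objects of $\tilde{\C M}$. If they hold, $F$ preserves the cofibrations of $\tilde{\C M}$ by Theorem \ref{explicit} (1). The map $F(p)$ is a weak equivalence, being a retraction of the trivial cofibration $F(j_2)$. Since $F(q)=F(p)F(j_1)$, the cofibration $F(j_1)$ is trivial, and we conclude by Theorem \ref{explicit} (3).
\end{proof}

For a general class of pseudo-cofibrations there is no single map playing the role of $j_1$. We produce fibrations by means of the right adjoint of $\tu\otimes-$ instead.

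\begin{proof}[Proof of Theorem \ref{between}]
The cofibrations of a model structure always form the left class of a weak factorization system. By Lemma \ref{inherit}, we only have to construct the model structure from a weak factorization system $(\mathcal L,\mathcal R)$. Let $\mathcal W$ be the class of weak equivalences and let $\mathcal F$ be the class of maps with the right lifting property with respect to $\mathcal L\cap\mathcal W$. Since $\mathcal L$ contains the cofibrations, $\mathcal R\subset\mathcal F\cap\mathcal W$. Conversely, if we factor $f\in\mathcal F\cap\mathcal W$ as $rl$ with $l\in\mathcal L$ and $r\in\mathcal R$, then $l\in\mathcal W$, so $f$ is a retract of $r$. Thus $\mathcal R=\mathcal F\cap\mathcal W$, and it remains to factor any $f\colon X\to Y$ as a map in $\mathcal L\cap\mathcal W$ followed by a map in $\mathcal F$.

Let $T=\tu\otimes-$, let $G$ be its right adjoint, and let $\eta_A\colon A\to GA$ be adjoint to $q\otimes A\colon TA\to A$. By Lemma \ref{pseudo} (2), $T$ takes $\mathcal L\cap\mathcal W$ to trivial cofibrations, so $G$ takes fibrations to $\mathcal F$. Factor $f$ in $\C M$ as a weak equivalence $u\colon X\to X_1$ followed by a fibration $f_1\colon X_1\to Y$. Then $f_1$ factors as
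$$\xymatrix@C=50pt{X_1\ar[r]^-{\theta=(f_1,\eta_{X_1})}&Y\times_{GY}GX_1\ar[r]^-{\pi}&Y,}$$
where $\pi\in\mathcal F$ is the pull-back of $G(f_1)$ along $\eta_Y$.

Let us check that $\theta$ is a weak equivalence. Define an endofunctor $T_Y$ of $\C M/Y$ by sending $a\colon A\to Y$ to $a(q\otimes A)\colon TA\to Y$. The adjoint of this last map is $\eta_Ya$, so $T_Y$ has the right adjoint $G_Y(B)=Y\times_{GY}GB$. This is a Quillen adjunction, because $T$ preserves cofibrations and trivial cofibrations. The object $X_1$ is fibrant in $\C M/Y$. For $A$ cofibrant in $\C M/Y$, consider the following composite of maps between sets of homotopy classes over $Y$,
$$[A,X_1]\st{\theta_*}\To[A,G_YX_1]\cong[T_YA,X_1].$$
It is precomposition with the weak equivalence $q\otimes A\colon T_YA\to A$, so it is bijective. By Yoneda's lemma, $\theta$ is invertible in the homotopy category of $\C M/Y$, i.e.~it is a weak equivalence.

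Now factor the weak equivalence $\theta u$ as $rl$ with $l\in\mathcal L$ and $r\in\mathcal R$. Then $f=(\pi r)l$, where $l\in\mathcal L\cap\mathcal W$ and $\pi r\in\mathcal F$.
\end{proof}

For a set $S$ of maps in a locally presentable category, let $\cof(S)$ be the class of retracts of relative $S$-cell complexes. It is the left class of a weak factorization system, by the small object argument. We say that such classes are \emph{set-generated}. Makkai and Rosick\'y \cite[Theorem 3.2 and Remark 3.8]{mr} proved that the preimage of a set-generated class under a colimit-preserving functor between locally presentable categories is set-generated. A product of set-generated classes is generated by maps concentrated in one coordinate. Applying their theorem to a diagonal functor, we deduce that the intersection of a set-indexed family of set-generated classes is set-generated.

\begin{lem}\label{corner}
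Let $\C M$ be a locally presentable closed monoidal category, $g$ a map and $S$ a set of maps in $\C M$. The classes $\{f\mid f\odot g\in\cof(S)\}$ and $\{f\mid g\odot f\in\cof(S)\}$ are set-generated.
\end{lem}

\begin{proof}
A morphism $\varphi\colon(A_0\to A_1)\to(B_0\to B_1)$ in the arrow category $\C M^{\to}$ has a corner map $c(\varphi)\colon B_0\cup_{A_0}A_1\to B_1$. The two classes in the statement are the preimages of $\mathcal C=\{\varphi\mid c(\varphi)\in\cof(S)\}$ under the colimit-preserving functors $\C M\to\C M^{\to}$ given by $X\mapsto X\otimes g$ and $X\mapsto g\otimes X$. It suffices to prove that $\mathcal C$ is set-generated.

Let $S_0$ consist of the maps $\varnothing\to E$ and $E\amalg E\to E$, for $E$ in a strong generating set of $\C M$. The right lifting property with respect to $S_0$ characterizes isomorphisms. Let $S'$ consist of the morphisms $\id{U}\to\id{V}$ in $\C M^\to$ induced by the maps $U\to V$ in $S_0$, and of the morphisms $(\varnothing\to U)\to(\varnothing\to V)$ induced by those in $S$. A morphism $\psi=(\psi_0,\psi_1)$ has the right lifting property with respect to $S'$ if and only if $\psi_0$ is an isomorphism and $\psi_1$ has the right lifting property with respect to $S$.

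In a lifting problem of $\varphi$ against such a $\psi$, the $0$-component of a solution is forced, and what remains is a lifting problem of $c(\varphi)$ against $\psi_1$. Every lifting problem of $c(\varphi)$ against $\psi_1$ arises in this way, with $\psi_0=\id{B_0}$. Hence $\mathcal C=\cof(S')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{answer} (1)]
The category $\C M$ is closed, by the adjoint functor theorem. Let $I$ and $J$ be generating sets of cofibrations and trivial cofibrations. By \cite[Lemma 4.2.4]{hmc}, $f$ is a pseudo-cofibration if and only if $f\odot g$ and $g\odot f$ lie in $\cof(I)$ for all $g\in I$, and in $\cof(J)$ for all $g\in J$. The class $\mathcal L$ of pseudo-cofibrations is therefore set-generated, by Lemma \ref{corner}. It is closed under push-out products, so Theorem \ref{between} yields the monoidal model structure $\hat{\C M}$. By Lemma \ref{pseudo} (2), its trivial cofibrations form the intersection of $\mathcal L$ with the preimage of $\cof(J)$ under $\tu\otimes-$. This class is set-generated too, so $\hat{\C M}$ is combinatorial.
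\end{proof}

The counterexample rests on the classical fact that a complete lattice with a self-map can be arbitrarily large and still be generated by the empty set. This is a form of the Burali-Forti paradox, compare \cite{jm}.

\begin{proof}[Proof of Theorem \ref{answer} (2)]
Let $\C K$ be the category of pairs $(L,\rho)$, where $L$ is a complete lattice and $\rho\subset L\times L$ is any relation. Morphisms preserve suprema and the relation. This category is complete and cocomplete. Limits and colimits are computed in the category $\Sup$ of Example \ref{sup}; two elements of a limit are related if all their projections are, and the relation on a colimit is the union of the images of the given relations. Let $\C A=\Set^{\to}$ and define $G\colon\C K\to\C A$ by sending $(L,\rho)$ to the first projection $\rho\to L$. This functor has a left adjoint $F$, which takes $t\colon E\to V$ to $\mathcal P(E\amalg V)$ with the relation $\{(\{t(e)\},\{e\})\mid e\in E\}$.

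Put $\C B=\C K^{\op}$ and $\C D=\Set^{\op}$, and define
$$\boxtimes\colon\C A\times\C B\To\C D,\qquad a\boxtimes b=\C A(a,Gb).$$
This functor has a right adjoint in each variable, since
$$\C D(a\boxtimes b,d)=\Set(d,\C A(a,Gb))\cong\C A(a,(Gb)^d)\cong\C B(b,F(a^{(d)})).$$
Our category is $\C M=\Set\times\C A\times\C B\times\C D$. We identify each factor with the objects whose other components are initial. Writing $+$ for the coproduct in each factor and $sx$ for $x^{(s)}$, define
\begin{multline*}
(s,a,b,d)\otimes(s',a',b',d')\\
=(s\times s',\;sa'+s'a,\;sb'+s'b,\;sd'+s'd+a\boxtimes b'+a'\boxtimes b).
\end{multline*}
The unit is the one-point set. As $\boxtimes$ preserves coproducts in each variable, the tensor product of finitely many objects $(s_i,a_i,b_i,d_i)$, in any order and with any bracketing, is canonically isomorphic to
$$\Big(\prod_is_i,\;\sum_i\hat s_ia_i,\;\sum_i\hat s_ib_i,\;\sum_i\hat s_id_i+\sum_{i\neq k}\hat s_{ik}(a_i\boxtimes b_k)\Big),$$
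where $\hat s_i=\prod_{n\neq i}s_n$ and $\hat s_{ik}=\prod_{n\neq i,k}s_n$. These identifications provide coherent associativity, unit and symmetry isomorphisms. Each functor $X\otimes-$ is a finite coproduct of functors obtained by composing a projection of $\C M$ onto a factor, a left adjoint between two factors, and the inclusion of a factor. All of these are left adjoints, so $\C M$ is closed symmetric monoidal.

Let $g$ be the morphism $(\varnothing\to*)\to(*\to*)$ of $\C A\subset\C M$. Its source is finitely presentable in $\C M$. Hence $\C M$ has a cofibrantly generated model structure with $I=J=\{g\}$ in which all maps are weak equivalences. A cofibration is a map whose component in $\C A$ belongs to $\cof(\{g\})$ and whose other components are isomorphisms. The push-out product axiom holds because $g\odot g$ is the identity of the initial object. Properness, the unit axiom and the monoid axiom are trivially satisfied. So are the hypotheses of \cite[Theorem 3]{muro} with $\tu=\varnothing$, since this object and the source of $g$ are small relative to all maps.

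An object $X=(s,a,b,d)$ is pseudo-cofibrant if and only if
$$X\otimes g=(\id{\varnothing},\;sg,\;\id{\varnothing},\;g\boxtimes b)$$
is a cofibration, i.e.~if and only if $g\boxtimes b$ is an isomorphism. For $b=(L,\rho)$, the map of sets underlying $g\boxtimes b$ is the first projection $\rho\to L$. Thus $X$ is pseudo-cofibrant precisely when $\rho$ is the graph of a map of sets $L\to L$.

Suppose that the pseudo-cofibrations are the cofibrations of a model structure. Then there is a trivial fibration from a pseudo-cofibrant object $Q$ to the final object, and every pseudo-cofibrant object maps to $Q$. Look at the component of $Q$ in $\C B=\C K^{\op}$. It is a complete lattice $L$ with a self-map $\tau$ such that, for any complete lattice $L'$ with a self-map $\tau'$, there is a map $\varphi\colon L\to L'$ which preserves suprema and satisfies $\varphi\tau=\tau'\varphi$. Let $\kappa$ be a cardinal bigger than that of $L$, let $L'$ be the set of ordinals $\alpha\leq\kappa$, and let $\tau'(\alpha)=\min(\alpha+1,\kappa)$. The image of $\varphi$ contains $0$ and is closed under $\tau'$ and suprema. By transfinite induction it is the whole of $L'$, which contradicts the choice of $\kappa$.
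\end{proof}

For non-combinatorial categories of interest, such as $S$-modules, Theorem \ref{between} reduces the existence of $\hat{\C M}$ to that of a single factorization. We have not decided whether that factorization exists for $S$-modules.

We finish with two applications. First, by Theorem \ref{vsua}, the unit axiom adopted in \cite{bc} and \cite{arakawa} is equivalent to Hovey's, so the results of those papers on monoidal model categories hold with his axiom in place of theirs. Second, the unit of the base of an enriched model category can always be assumed to be cofibrant, without touching the enriched model category itself. Recall that an \emph{$\C M$-model category} \cite[Definition 4.2.18]{hmc} is a model category $\C N$ with a closed right action $\otimes\colon\C N\times\C M\to\C N$ satisfying the push-out product axiom, and such that $X\otimes q$ is a weak equivalence for $X$ cofibrant. Here $q\colon\tu\to\unit$ is a trivial fibration with cofibrant source.

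\begin{prop}
Let $\C M$ be a closed monoidal model category. Every $\C M$-model category $\C N$ is an $\tilde{\C M}$-model category, with the same action and the same model structure.
\end{prop}

\begin{proof}
In the proof of Theorem \ref{vsua}, the objects $X$, $Z$ and $\tilde X$ are only ever acted upon by objects of $\C M$, always from the same side. The mirror image of that proof therefore shows that $X\otimes q$ is a weak equivalence for all $X$ in $\C N$. In particular $-\otimes\tu\colon\C N\to\C N$ reflects weak equivalences.

Let $g$ be a cofibration of $\C N$ and $f$ a cofibration of $\tilde{\C M}$. Then $g\odot f$ is a cofibration, trivial if $g$ is. Indeed, this holds when $f$ is $\varnothing\to\unit$ or a cofibration of $\C M$, and the general case follows from Theorem \ref{explicit} (1). If $f$ is a weak equivalence, then $(g\odot f)\otimes\tu=g\odot(f\otimes\tu)$ is a trivial cofibration by Lemma \ref{pseudo} (2), so $g\odot f$ is a weak equivalence. The unit condition is automatic, since $\unit$ is cofibrant in $\tilde{\C M}$.
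\end{proof}

\end{document}
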